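\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}

\title[Boltzmann equation under temperature and moment bounds]{An elementary proof of boundedness for the Boltzmann equation conditional to temperature and moment bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the $L^\infty$ estimate of Fern\'andez-Real, Ros-Oton, and Weidner for the non-cutoff Boltzmann equation with hard potentials, which removes the entropy hypothesis from the conditional regularity theory. The proof is a single De Giorgi iteration, with no H\"older estimate and no anisotropic change of variables. It also needs less: the temperature takes the place of the pressure tensor, and a moment of order $q>2$ that of a moment of order $q>n$. The constants stay bounded as $s\nearrow1$.
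\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Boltzmann equation}
The density $f(t,x,v)\ge0$ of a dilute gas in dimension $n\ge2$ evolves according to
\begin{equation}\label{eq:B}
\partial_tf+v\cdot\nabla_xf=Q(f,f)\quad\text{in }(0,T)\times\R^n\times\R^n.
\end{equation}
Collisions are described by
\[
Q(f,g)(v)=\int_{\R^n}\int_{\mathbb S^{n-1}}\big(f(v_*')g(v')-f(v_*)g(v)\big)|v-v_*|^\gamma\, b(\cos\theta)\d\sigma\d v_*,
\]
understood as the limit of its angular truncations, where
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=v+v_*-v',\qquad \cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
\]
We take $\gamma\ge0$ and a kernel without cut-off,
\begin{equation}\label{eq:b}
b(\cos\theta)\asymp(1-s)|\sin(\theta/2)|^{-(n-1)-2s},\qquad s\in(0,1).
\end{equation}
The factor $1-s$ matters only when $s\to1$. The constants implicit in \eqref{eq:b} are fixed throughout, and all other constants may depend on them.

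\subsection{Conditional regularity}
Following Desvillettes and Villani \cite{DeVi05}, one asks whether $f$ stays smooth for as long as its hydrodynamic fields are under control. Imbert and Silvestre \cite{ImSi22}, building on \cite{Sil16,IMS20,ImSi20}, proved this under the mass bounds
\begin{equation}\label{eq:mass}
0<m_0\le\rho(t,x):=\int_{\R^n}f(t,x,v)\d v\le M_0,
\end{equation}
together with upper bounds on the energy $\int f|v|^2\d v$ and the entropy $\int f\log f\d v$.

Fern\'andez-Real, Ros-Oton, and Weidner \cite{FRW25} then dispensed with the entropy. Let $\bar v=\rho^{-1}\int fv\d v$, and let $\mathbb P=\int f\,(v-\bar v)\otimes(v-\bar v)\d v$ be the pressure tensor. They assume \eqref{eq:mass}, that two eigenvalues of $\mathbb P$ are at least $p_0>0$, and that
\begin{equation}\label{eq:moment}
\int_{\R^n}f(t,x,v)|v|^q\d v\le M_q
\end{equation}
for some $q>n$ with $q\ge\gamma+2s$. They prove that $f$ is then bounded for positive times. This bounds the entropy, and smoothness follows as in \cite{ImSi22}. Both papers work with the following class of solutions.

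\begin{definition}\label{def:sol}
A \emph{solution} is a nonnegative $C^\infty$ function, periodic in $x$, which satisfies \eqref{eq:B} pointwise, decays faster than every power of $|v|$ locally uniformly in $(t,x)$,\footnote{The formula expressing this in \cite{ImSi22,FRW25} has the power of $|v|$ in the denominator. Rapid decay is what is meant, as \cite[Definition 2.1]{ImSi22} says in words.} and has $\int|D_v^2f|(1+|v|)^{\gamma+2s}\d v<\infty$ for each $(t,x)$.
\end{definition}

\subsection{Our results}
We prove the $L^\infty$ bound of \cite{FRW25} by a direct argument. It involves only the trace of the pressure tensor:
\begin{equation}\label{eq:temp}
\operatorname{tr}\mathbb P(t,x)=\int_{\R^n}f(t,x,v)|v-\bar v|^2\d v\ge p_0>0 .
\end{equation}
Given \eqref{eq:mass}, this is a lower bound on the temperature $\operatorname{tr}\mathbb P/(n\rho)$.

\begin{theorem}\label{thm:main}
Let $0<s_0\le s<1$, $\gamma\ge0$, $q>2$, and $\gamma+2s\le q$. Suppose that a solution $f$ of \eqref{eq:B} satisfies \eqref{eq:mass}, \eqref{eq:moment}, and \eqref{eq:temp} at every $(t,x)$. Then
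\[
f(t,x,v)\le C\,(1+t^{-N})\quad\text{in }(0,T)\times\R^n\times\R^n,
\]
where $N$ depends only on $n,s_0,q$, and $C$ only on $n,s_0,q,m_0,M_0,p_0,M_q$.
\end{theorem}

The hypotheses of \cite{FRW25} imply these. Hence Theorem \ref{thm:main} contains \cite[Theorem 1.3]{FRW25} in its full range of parameters, as well as the unweighted bound of \cite[Theorem 1.6]{FRW25} in the grazing collision limit. The case of a lower bound on the temperature alone was left open there. Besides the equation, our proof uses only that $f\ge0$ is smooth and qualitatively bounded on compact time intervals.

\begin{corollary}\label{cor:smooth}
In the setting of Theorem \ref{thm:main}, let $\tau>0$. Then $\int f\log f\d v\le H_0$ for $t\ge\tau$. If $\gamma>0$ and $\gamma+2s\le2$, then for all $p\ge0$ and $k\in\mathbb N^{1+2n}$,
\begin{equation}\label{eq:smooth}
\big\||v|^pD^kf\big\|_{L^\infty([\tau,T)\times\R^n\times\R^n)}\le C_{k,p}.
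\end{equation}
Here $H_0$ depends only on $n,s_0,q,m_0,M_0,p_0,M_q,\tau$, and $C_{k,p}$ also on $s,\gamma,k,p$.
\end{corollary}

The restriction $\gamma+2s\le2$ is that of the theorem we quote from \cite{ImSi22}. In \cite[Theorem 1.2]{FRW25}, \eqref{eq:smooth} is stated for $\gamma+2s\le q$, and its proof consists of the $L^\infty$ bound followed by an appeal to the arguments of \cite{ImSi22}. Theorem \ref{thm:main} supplies the $L^\infty$ bound in that whole range, so that statement follows from it by the same appeal. We have not rechecked \cite{ImSi22} for $\gamma+2s>2$ and add nothing to that step; see \cite{CaSn20} for the decay estimates in that range when $\gamma<2$.

\subsection{Strategy of the proof}
The proof in \cite{FRW25} verifies four ellipticity conditions for the collision kernel after the anisotropic change of variables of \cite{ImSi22}, one of them through the coercivity theorem of Gressman and Strain \cite{GrSt11}. It then applies the H\"older estimate of \cite{ImSi20} and interpolates in weighted kinetic H\"older spaces. We keep its guiding idea, which is to treat the equation as linear and to let a moment bound absorb the supremum of $f$. The tools just listed are replaced by two elementary arguments.

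\subsubsection{Coercivity from rotations}
Collisions with particles of velocity $a$ control how much a function changes under rotations about $a$. If we perform the same rotation about two different points, the results differ by a translation, and such translations generate all others. So two separated pieces of mass give some fractional regularity in every direction, and \eqref{eq:temp} provides them. The exponent is far from optimal, but any positive exponent will do.

\subsubsection{From coercivity to boundedness}
We truncate $f$ near an almost maximal point $(t_0,x_0,v_0)$, at the scale $R=1+|v_0|$ in both $x$ and $v$. At this scale the truncation error and the coercivity have the same size $R^\gamma$. We then compare the truncated function with an explicit average of its past values. That average is small because the energy bound leaves a mass of only $O(R^{-2})$ at these velocities. This gain absorbs all the remaining powers of $R$ in the iteration.

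\subsubsection{Related results}
De Giorgi's method was developed for kinetic equations in \cite{GIMV19,ImSi20}. Level set proofs of $L^\infty$ bounds for \eqref{eq:B} appear in \cite{AMSY23} near equilibrium and in \cite{OuSi24} under an entropy bound. Truncation by an additive barrier follows \cite{CCV11}. Our average is a non-critical $L^1$ variant of the mollification along kinetic trajectories of Dietert, Mouhot, Niebel, and Zacher \cite{DMNZ25}, which Niebel \cite{Nie26} adapted to nonlocal diffusion.

The angular regularity produced by collisions is well known \cite{GrSt11,He18}, and recovering a missing direction by composing flows goes back to H\"ormander \cite{Hor67}. The subadditivity argument that gives uniformity in $s$ is in the spirit of \cite{BBM01}. Formula \eqref{eq:Q} below is the change of variables behind the cancellation lemma of \cite{ADVW00}. For the homogeneous equation with $\gamma=0$, Morimoto and Yang \cite{MoYa15} proved smoothing for measure data other than a single Dirac mass. Continuation criteria without the entropy, with bounds that depend on the initial datum, are given in \cite{HST20,GHS26}.

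\subsection{Outline}
Section \ref{sec:prelim} rewrites the collision operator, and Section \ref{sec:aux} collects three short lemmas. Section \ref{sec:coer} proves the coercivity estimate. Theorem \ref{thm:main} and Corollary \ref{cor:smooth} are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

From now on the parameters are as in Theorem \ref{thm:main}, and $c,C>0$ denote constants depending only on $n,s_0,q,m_0,M_0,p_0,M_q$. Note that $0\le\gamma\le q$. Until Section \ref{sec:main} the variables $(t,x)$ are frozen, so that $f=f(v)\ge0$ satisfies \eqref{eq:mass}, \eqref{eq:moment}, and \eqref{eq:temp}.

\subsection{Great circles}
Given $w\in\R^n\setminus\{0\}$, let $w^\perp$ range over the vectors orthogonal to $w$ of length $|w|$, and let $\E$ denote the uniform average over $w^\perp$. For $n=2$ this is an average over two points. Put
\[
w_\vartheta=\cos\vartheta\;w+\sin\vartheta\;w^\perp .
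\]
For each $\varphi\in\R$ and either sign,
\begin{equation}\label{eq:inv}
\text{the substitution }(w_\vartheta)_{\vartheta\in\R}\mapsto(w_{\varphi\pm\vartheta})_{\vartheta\in\R}\text{ preserves $|w|$ and the measure }\E\d w .
\end{equation}
Indeed, in polar coordinates $(w,w^\perp)=|w|(Oe_1,Oe_2)$ with $O$ distributed according to Haar measure on $O(n)$, and the substitution multiplies $O$ on the right by a fixed orthogonal matrix.

\subsection{The collision operator}
The map $\sigma\mapsto-\sigma$ exchanges $v'$ and $v_*'$. As usual, we may therefore replace $b$ by $(b(\cos\theta)+b(-\cos\theta))\1_{\{\theta\le\pi/2\}}$ without changing $Q(f,f)$. Write $a=v_*$, $w=v-a$, $\varphi=\theta/2$, and $\sigma=w_\theta/|w|$. Then
\[
v'=a+\cos\varphi\;w_\varphi,\qquad b\d\sigma=\beta(\varphi)\,\E\d\varphi,\qquad \beta(\varphi)\asymp(1-s)\varphi^{-1-2s}\quad\text{on }(0,\pi/4).
\]
Let $\nu$ be the measure $f(v_*)|v-v_*|^\gamma b\d\sigma\d v_*\d v$, and set
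\begin{equation}\label{eq:Qstar}
Q^*\phi(v)=\int_{\R^n}f(a)|w|^\gamma\int_0^{\pi/4}\E\big[\phi(a+\cos\varphi\;w_\varphi)-\phi(v)\big]\beta(\varphi)\d\varphi\d a .
\end{equation}
A subscript $\eps$ on $Q$, $Q^*$, or $\nu$ restricts the angle to $\varphi>\eps$. If $F,\phi$ are bounded and $\phi$ has compact support, the exchange of pre- and post-collisional velocities gives the weak form
\begin{equation}\label{eq:weak}
\int Q_\eps(f,F)\,\phi\d v=\int F(v)\big(\phi(v')-\phi(v)\big)\d\nu_\eps=\int F\,Q_\eps^*\phi\d v .
\end{equation}
In the term containing $\phi(v')$, interchange $w$ and $w_\varphi$ by \eqref{eq:inv}, and take $\cos\varphi\;w$ as the new variable. This identifies $Q_\eps(f,F)(v)$ for almost every $v$, which is all we need. Letting $\eps\to0$, we get
\begin{equation}\label{eq:Q}
Q(f,F)(v)=\int_{\R^n}f(a)|w|^\gamma\int_0^{\pi/4}\E\bigg[\frac{F(a+w_\varphi/\cos\varphi)}{(\cos\varphi)^{n+\gamma}}-F(v)\bigg]\beta(\varphi)\d\varphi\d a .
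\end{equation}
The limit exists for bounded smooth $F$ by Lemma \ref{lem:upper} below. Finally, the dissipation is
\[
\cD(g)=\int\big(g(v')-g(v)\big)^2\d\nu=\int_{\R^n}f(a)\,\cD_a(g)\d a,
\]
where
\[
\cD_a(g)=\int_0^{\pi/4}\int_{\R^n}|w|^\gamma\,\E\big|g(a+\cos\varphi\;w_\varphi)-g(a+w)\big|^2\d w\;\beta(\varphi)\d\varphi .
\]

\section{Auxiliary lemmas}\label{sec:aux}

We begin with the only use of \eqref{eq:temp} and of the strict inequality $q>2$: the mass of $f$ cannot gather at one point.

\begin{lemma}\label{lem:pairs}
There is $L\in[1,C]$ such that the set $\Sigma=\{(a_1,a_2)\in B_L\times B_L:|a_1-a_2|\ge1/L\}$ satisfies $\iint_\Sigma f(a_1)f(a_2)\d a_1\d a_2\ge c$.
\end{lemma}

\begin{proof}
We have $\iint f(a_1)f(a_2)|a_1-a_2|^2=2\rho\operatorname{tr}\mathbb P\ge2m_0p_0$. Outside $\Sigma$,
\[
|a_1-a_2|^2\le L^{-2}+4L^{2-q}\big(|a_1|^q+|a_2|^q\big).
\]
So the complement of $\Sigma$ contributes at most $M_0^2L^{-2}+8M_0M_qL^{2-q}$, which is below $m_0p_0$ for $L$ large. On $\Sigma$ we have $|a_1-a_2|\le2L$, and the claim follows with $c=m_0p_0/(4L^2)$.
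\end{proof}

Next we bound the two operators on smooth functions.

\begin{lemma}\label{lem:upper}
Let $1\le\ell\le R$ and $|v|\le2R$. If $|\phi|\le1$ in $\R^n$ and $\ell|\nabla\phi|+\ell^2|D^2\phi|\le1$ in $B_\ell(v)$, then
\[
|Q(f,\phi)(v)|+|Q^*\phi(v)|\le CR^\gamma(R/\ell)^{2s}.
\]
The truncations $Q_\eps(f,\phi)(v)$ and $Q^*_\eps\phi(v)$ obey the same bound and converge as $\eps\to0$.
\end{lemma}

\begin{proof}
In \eqref{eq:Q} and \eqref{eq:Qstar} the function is evaluated at $v+h$, where respectively
\[
h=\tan\varphi\;w^\perp\qquad\text{and}\qquad h=\sin\varphi\cos\varphi\;w^\perp-\sin^2\varphi\;w .
\]
In both cases $|h|\le2\varphi|w|$ and $|\E h|\le\varphi^2|w|$. Also $0\le(\cos\varphi)^{-n-\gamma}-1\le C\varphi^2$. Put $\kappa=1+|w|/\ell$. Using Taylor's formula if $\kappa\varphi\le1/2$, and $|\phi|\le1$ otherwise, we see that both averages $\E[\,\cdots]$ have modulus at most $C\min\{1,\kappa^2\varphi^2\}$. Now
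\[
(1-s)\int_0^\infty\min\{1,\kappa^2\varphi^2\}\,\varphi^{-1-2s}\d\varphi=\frac{\kappa^{2s}}{2s},
\]
and, because $\gamma+2s\le q$,
\[
\int f(a)|w|^\gamma\kappa^{2s}\d a\le\ell^{-2s}\int f(a)(3R+|a|)^{\gamma+2s}\d a\le C\ell^{-2s}R^{\gamma+2s}.
\]
Thus the integrals in $(\varphi,a)$ converge absolutely, with the stated bound.
\end{proof}

The last lemma describes the effect of taking a positive part.

\begin{lemma}\label{lem:trunc}
Let $F$ be bounded and smooth, and let $g=F_+$ have compact support. For every bounded $C^2$ function $\phi\ge0$,
\[
\int_{\{F>0\}}Q(f,F)\,\phi\d v\le\int g\,Q^*\phi\d v,\qquad
2\int Q(f,F)\,g\d v\le-\cD(g)+\int Q(f,1)\,g^2\d v .
\]
\end{lemma}

\begin{proof}
With a prime denoting evaluation at $v'$, we have
\begin{gather*}
F\big(\1_{\{F'>0\}}\phi'-\1_{\{F>0\}}\phi\big)\le g(\phi'-\phi),\\
2F(g'-g)\le2g(g'-g)=-(g'-g)^2+\big((g')^2-g^2\big).
\end{gather*}
Integrating against $\nu_\eps$ and using \eqref{eq:weak} gives both inequalities for the truncated kernel. Now let $\eps\to0$. The dissipation converges monotonically. The other terms are integrals over the support of $g$, and converge by Lemma \ref{lem:upper} and dominated convergence.
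\end{proof}

\section{Proof of coercivity}\label{sec:coer}

The aim of this section is the following estimate. We write $\|\cdot\|$ for the norm of $L^2(\R^n)$.

\begin{theorem}\label{thm:coer}
Let $\alpha=s_0^2/(8q)$ and $R\ge1$. If $g\in C_c(\R^n)$ is supported in $\{1+|v|\ge R/2\}$, then
\[
\|g(\cdot+h)-g\|^2\le C|h|^{2\alpha}\big(R^{-\gamma}\cD(g)+\|g\|^2\big)\qquad\text{for all }h\in\R^n .
\]
\end{theorem}

\subsection{Rotations about one point}
A \emph{rotation about $a$ by the angle $\eps$} is a map $Uv=a+O(v-a)$, where $O$ turns a two-dimensional subspace by $\pm\eps$ and fixes its orthogonal complement. We always take $0\le\eps\le\pi/4$.

\begin{lemma}\label{lem:rot}
For every such $U$ and every $g\in C_c(\R^n)$,
\[
\int|v-a|^\gamma\,|g(Uv)-g(v)|^2\d v\le C\eps^{2s}\,\cD_a(g).
\]
\end{lemma}

\begin{proof}
We may take $a=0$ and $\eps>0$. Let $\|G\|_*^2=\int|w|^\gamma\,\E|G|^2\d w$ and $e(\varphi)=\|g(w_\varphi)-g(w)\|_*$. The substitution $w_\vartheta\mapsto w_{2\varphi-\vartheta}$ fixes $w_\varphi$ and exchanges $w$ with $w_{2\varphi}$. By \eqref{eq:inv} and the triangle inequality, $e(2\varphi)\le2\|g(\cos\varphi\;w_\varphi)-g(w)\|_*$. Hence
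\begin{equation}\label{eq:eint}
(1-s)\int_0^{\pi/2}e(\varphi)^2\varphi^{-1-2s}\d\varphi\le C\,\cD_0(g).
\end{equation}

By \eqref{eq:inv} again, $e$ is subadditive, and so $e(\varphi)\le\frac2\varphi\int_0^\varphi e$. For $0<t\le\vartheta\le\pi/2$ and $j=\lceil\vartheta/t\rceil\le2\vartheta/t$, it follows that
\[
e(\vartheta)^2\le j^2e(\vartheta/j)^2\le\bigg(\frac{2j^2}{\vartheta}\int_0^te\bigg)^2\le\frac{64\,\vartheta^2}{t^3}\int_0^te^2 .
\]
Multiply by $(2-2s)t^{1-2s}$ and integrate over $t\in(0,\vartheta)$. Fubini's theorem and \eqref{eq:eint} give
\begin{equation}\label{eq:esup}
e(\vartheta)^2\le C\vartheta^{2s}\,\cD_0(g)\qquad\text{for }0<\vartheta\le\pi/2 .
\end{equation}

Let $\Gamma_\eps(v)\subset\partial B_{|v|}$ be the cap of angular radius $\eps$ around $v$, and let $H(v)$ be the mean of $|g-g(v)|^2$ over $\Gamma_{2\eps}(v)$. The cap $\Gamma_\eps(v)$ lies in both $\Gamma_{2\eps}(v)$ and $\Gamma_{2\eps}(Uv)$, and the three caps have comparable measures. Comparing $g(v)$ and $g(Uv)$ with the values of $g$ on $\Gamma_\eps(v)$, we find
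\[
|g(Uv)-g(v)|^2\le C\big(H(v)+H(Uv)\big).
\]
Finally, $\int|v|^\gamma H(Uv)\d v=\int|v|^\gamma H(v)\d v$ is the mean of $e(\vartheta)^2$ over $(0,2\eps)$ with weight $\sin^{n-2}\vartheta$. We conclude by \eqref{eq:esup}.
\end{proof}

\subsection{Rotations about two points}
A second center lets us remove the weight in Lemma \ref{lem:rot} and then pass to translations.

\begin{proof}[Proof of Theorem \ref{thm:coer}]
Let $L$ and $\Sigma$ be as in Lemma \ref{lem:pairs}, fix $(a_1,a_2)\in\Sigma$, and set
\[
A^2=R^{-\gamma}\big(\cD_{a_1}(g)+\cD_{a_2}(g)\big)+\|g\|^2,\qquad\omega(h)=\|g(\cdot+h)-g\| .
\]
It is enough to prove that $\omega(h)\le C|h|^\alpha A$. The theorem then follows by squaring and integrating against $f(a_1)f(a_2)$ over $\Sigma$.

\medskip\noindent\textbf{Step 1.} Let $U$ be a rotation about $a_i$ by the angle $\eps$, where $i\in\{1,2\}$. We claim that
\begin{equation}\label{eq:rot}
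\|g\circ U-g\|\le C\eps^{2\alpha}A .
\end{equation}
Let $0<r\le1$. If $|v-a_i|\ge r$ and $g(Uv)\ne g(v)$, then $v$ or $Uv$ lies in the support of $g$, so
\[
R/2\le1+L+|v-a_i|\le(2+L)|v-a_i|/r .
\]
Lemma \ref{lem:rot} therefore gives
\begin{equation}\label{eq:out}
\|g\circ U-g\|_{L^2(\R^n\setminus B_r(a_i))}\le Cr^{-q/2}\eps^sA .
\end{equation}

To treat the ball $B_r(a_1)$, we move it by rotations about $a_2$. Suppose that $r\le(16L)^{-2}$. Rotate about $a_2$, in a fixed plane containing $a_1$, by the angles $4Lrj$ with $1\le j\le\lceil r^{-1/2}\rceil$. These angles are at most $8Lr^{1/2}\le1/2$. The images of $a_1$ are at least $8r/\pi>2r$ apart, so the images of $B_r(a_1)$ are disjoint. On one of them the $L^2$ norm of $g$ is thus at most $r^{1/4}\|g\|$. Since $B_r(a_1)$ does not meet $B_{1/(2L)}(a_2)$, we can apply \eqref{eq:out} to the corresponding rotation, with center $a_2$ and radius $1/(2L)$. We obtain
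\[
\|g\|_{L^2(B_r(a_1))}\le r^{1/4}\|g\|+Cr^{s/2}A\le Cr^{s/4}A .
\]
The final bound is trivial for $r>(16L)^{-2}$, and it holds for $a_2$ by symmetry. As $U$ preserves $B_r(a_i)$, we arrive at $\|g\circ U-g\|\le C(r^{-q/2}\eps^s+r^{s/4})A$. The choice $r=\eps^{s/q}$ proves \eqref{eq:rot}.

\medskip\noindent\textbf{Step 2.} Let $z=a_1-a_2$. If $U_iv=a_i+O(v-a_i)$ with the same $O$ for $i=1,2$, then $U_1v-U_2v=z-Oz$. Hence $\omega(z-Oz)=\|g\circ U_1-g\circ U_2\|$. In the notation of Section \ref{sec:prelim}, \eqref{eq:rot} now shows that
\[
\omega(z-z_{\pm\eps})\le C\eps^{2\alpha}A\qquad\text{for every choice of }z^\perp .
\]
The function $\omega$ is even and subadditive. Taking the sum and the difference of these two vectors,
\[
\omega\big(2(1-\cos\eps)z\big)+\omega\big(2\sin\eps\;z^\perp\big)\le C\eps^{2\alpha}A .
\]
Since $|z|\ge1/L$, every $h$ with $|h|\le1/(2L)$ can be written as $\pm2(1-\cos\eps_1)z+2\sin\eps_2\;z^\perp$ for some $z^\perp$ and some $0\le\eps_1,\eps_2\le\min\{\pi/4,\,C|h|^{1/2}\}$. For these $h$ we get $\omega(h)\le C|h|^\alpha A$. For larger $h$ we use $\omega(h)\le2\|g\|$.
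\end{proof}

\section{Proof of the main result}\label{sec:main}

We now restore the variables $(t,x)$ and write $\cT=\partial_t+v\cdot\nabla_x$. We first prove an estimate for superlevel sets in which the collision operator plays no role, and then iterate it.

\subsection{A level set estimate}
Below, $\|\phi\|_{C^2}$ is the sum of the suprema of $|\phi|$, $|\nabla\phi|$, and $|D^2\phi|$.

\begin{proposition}\label{prop:level}
Let $g\ge0$ be a Lipschitz function with bounded support on $\Omega=(-\infty,t_0]\times\R^n\times\R^n$, and put $Y=|\{g>0\}|$. Suppose that, for some $\alpha\in(0,1]$, $K,\Lambda\ge1$, and $\mu>0$:
\begin{itemize}
\item[(i)] (Subsolution) For almost every $(t,x)$ and all $\phi=\phi(v)\ge0$ with $\|\phi\|_{C^2}<\infty$,
\[
\int(\cT g)\,\phi\d v\le K\|\phi\|_{C^2}\,\big|\{v:g(t,x,v)>0\}\big| .
\]
\item[(ii)] (Regularity in $v$) $\|g(\cdot,\cdot,\cdot+h)-g\|_{L^1(\Omega)}\le\Lambda|h|^\alpha Y$ for all $h\in\R^n$.
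\item[(iii)] (Small mass) $\int g\d v\le\mu$ for all $(t,x)$.
\end{itemize}
Then, with $\delta=\alpha/(5n)$ and $C$ depending only on $n$ and $\alpha$,
\[
|\{g>\lambda\}|\le C\Lambda\lambda^{-2}\min\{\mu,K^{n+1}Y\}^{\delta}\;Y\qquad\text{for all }\lambda\in(0,1].
\]
\end{proposition}

\begin{proof}
We may assume that $Y>0$. Fix an even function $0\le\eta\in C_c^\infty(B_1)$ with integral one, and let $\eta_r=r^{-n}\eta(\cdot/r)$. For $0\le r\le1$ and $y,w\in\R^n$ define
\begin{gather*}
Z_{r,y,w}(t,x,v)=\Big(t-\frac{r^3}K,\;x-\frac{r^3}K(v+3ry),\;v+r(4y+w)\Big),\\
P_rg=\iint g\circ Z_{r,y,w}\;\eta(y)\eta(w)\d y\d w .
\end{gather*}
Each $Z_{r,y,w}$ preserves Lebesgue measure and maps $\Omega$ into itself, and $P_0g=g$.

\medskip\noindent\textbf{Step 1.} We show that $P_rg$ is small. Integrating in $w$ and using (iii) gives $P_rg\le Cr^{-n}\mu$. Next, (i) with $\phi=1$ gives $\iint g\d x\d v\le KY$ at every time. The map from $(y,w)$ to the last two components of $Z_{r,y,w}$ has Jacobian $(3r^5/K)^n$ in absolute value, so also $P_rg\le Cr^{-5n}K^{n+1}Y$. Together,
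\begin{equation}\label{eq:sup}
P_rg\le C_0\,r^{-5n}\min\{\mu,K^{n+1}Y\}\qquad\text{for }0<r\le1 .
\end{equation}

\medskip\noindent\textbf{Step 2.} We show that
\begin{equation}\label{eq:err}
\|(g-P_rg)_+\|_{L^1(\Omega)}\le C\Lambda r^\alpha Y\qquad\text{for }0<r\le1 .
\end{equation}
Fix $(t,x,v)$ and let $G(r,y,w)=g(Z_{r,y,w})$. For $r>0$ the map $(r,y,w)\mapsto Z_{r,y,w}$ is a diffeomorphism onto its image, so the chain rule holds almost everywhere. With the derivatives of $g$ evaluated at $Z_{r,y,w}$, we have $\nabla_wG=r\nabla_vg$ and $4\nabla_wG-\nabla_yG=\frac{3r^4}K\nabla_xg$. Hence
\begin{align*}
r\partial_rG&=-\frac{3r^3}K\,\cT g+\frac{3r^4}K\,w\cdot\nabla_xg+r(4y+w)\cdot\nabla_vg\\
&=-\frac{3r^3}K\,\cT g+(4y+5w)\cdot\nabla_wG-w\cdot\nabla_yG .
\end{align*}
Integrate against $\eta(y)\eta(w)$. After an integration by parts, the last two terms give $\iint G\,\Theta$, where
\[
\Theta(y,w)=\eta(w)\,w\cdot\nabla\eta(y)-\eta(y)\operatorname{div}_w\big((4y+5w)\eta(w)\big).
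\]
Since $\eta$ is even, $\int\Theta\d w=0$ for every $y$. Therefore
\begin{equation}\label{eq:der}
-r\partial_rP_rg=\frac{3r^3}K\int(\eta_r*_v\cT g)\circ Z_{r,y,0}\;\eta(y)\d y-\iint\big(g\circ Z_{r,y,w}-g\circ Z_{r,y,0}\big)\Theta\d y\d w .
\end{equation}
The points $Z_{r,y,w}$ and $Z_{r,y,0}$ differ only by $rw$ in the velocity. By (ii), the last term has $L^1$ norm at most $C\Lambda r^\alpha Y$. For the first term, apply (i) at each $(t,x)$ with $\phi=\eta_r*\1_V$, where $V=\{v:\eta_r*_v\cT g>0\}$. As $\|\phi\|_{C^2}\le Cr^{-2}$, this gives
\[
\|(\eta_r*_v\cT g)_+\|_{L^1(\Omega)}\le CKr^{-2}Y .
\]
So the positive part of \eqref{eq:der} has $L^1$ norm at most $C(r+\Lambda r^\alpha)Y$. Dividing by $r$ and integrating from $0$ proves \eqref{eq:err}.

\medskip\noindent\textbf{Step 3.} Choose $r>0$ so that the right-hand side of \eqref{eq:sup} equals $\lambda/2$. If $r\le1$, then $\{g>\lambda\}\subset\{g-P_rg>\lambda/2\}$, and \eqref{eq:err} gives $|\{g>\lambda\}|\le C\Lambda\lambda^{-1}r^\alpha Y$. If $r>1$, this inequality is trivial. It remains to note that $r^\alpha\le C\lambda^{-1}\min\{\mu,K^{n+1}Y\}^\delta$.
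\end{proof}

\subsection{Boundedness of solutions}
We apply Proposition \ref{prop:level} to truncations of $f$ around a point where $f$ is almost maximal.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\alpha$ be as in Theorem \ref{thm:coer}, $\delta=\alpha/(5n)$, and $N=2/\delta$. Fix $0<t_1<t_2<T$ with $t_2-t_1\le1$, and let
\[
S=\sup_{[t_1,t_2]\times\R^n\times\R^n}(t-t_1)^Nf ,
\]
which is finite by Definition \ref{def:sol}. We will prove that $S\le C$. The theorem follows on taking $t_2=t$ and $t_1=t-\min\{1,t/2\}$.

\medskip\noindent\textbf{Step 1.} We first localize. Assume that $S\ge1$, and pick $z_0=(t_0,x_0,v_0)$ with $t_0\in(t_1,t_2]$ and $(t_0-t_1)^Nf(z_0)\ge S/2$. Set
\[
\tau=\frac{t_0-t_1}2,\qquad R=1+|v_0|,\qquad u=\frac{\tau^N}S\,f,\qquad\mu=\frac{\tau^N}{SR^2}.
\]
Then $\cT u=Q(f,u)$, $u(z_0)\ge2^{-N-1}$, and $0\le u\le1$ for $t\in[t_0-\tau,t_0]$. Fix a smooth $\chi_0:\R^{1+2n}\to[0,1]$, supported in the ball of radius $1/2$, with $\chi_0(0)=1$. For $k\in[0,1]$ and $t\in[t_0-\tau,t_0]$, put
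\[
\chi=\chi_0\Big(\frac{t-t_0}\tau,\frac{x-x_0}R,\frac{v-v_0}R\Big),\qquad F=u+\chi-1-k,\qquad g=g_k=F_+ .
\]
Since $0\le g\le\min\{u,\chi\}$, extending $g$ by zero to earlier times gives a Lipschitz function with bounded support on $\Omega=(-\infty,t_0]\times\R^n\times\R^n$.

On the support of $\chi$ we have $|v|\le2R$ and $1+|v|\ge R/2$. There $|\cT\chi|\le C/\tau$, and Lemma \ref{lem:upper} with $\ell=R$ gives $|Q(f,1)|+|Q(f,\chi)|\le CR^\gamma$. Consequently,
\begin{equation}\label{eq:sub}
\cT g=\1_{\{F>0\}}\cT F\le\1_{\{F>0\}}\big(Q(f,F)+CR^\gamma/\tau\big)\qquad\text{a.e.}
\end{equation}

\medskip\noindent\textbf{Step 2.} We check the hypotheses of Proposition \ref{prop:level}, with $C\mu$ in place of $\mu$ and with
\[
K=CR^{\gamma+2}/\tau,\qquad\Lambda=C\tau^{-1/2}.
\]
Condition (i) follows from \eqref{eq:sub}, the first inequality of Lemma \ref{lem:trunc}, Lemma \ref{lem:upper} with $\ell=1$, and $g\le1$.

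For (ii), multiply \eqref{eq:sub} by $2g$ and integrate over $\Omega$. The left-hand side gives $\iint g(t_0,x,v)^2\d x\d v\ge0$. With $Y=|\{g>0\}|$, the second inequality of Lemma \ref{lem:trunc} then yields
\[
\iint\cD(g)\d x\d t\le CR^\gamma Y/\tau .
\]
We apply Theorem \ref{thm:coer} at each $(t,x)$. The factors $R^\gamma$ cancel, and we get
\[
\|g(\cdot,\cdot,\cdot+h)-g\|_{L^2(\Omega)}^2\le C|h|^{2\alpha}Y/\tau .
\]
This difference vanishes outside a set of measure at most $2Y$, so (ii) follows from the Cauchy--Schwarz inequality.

Condition (iii) holds because $\int g\d v\le4R^{-2}\int u\,(1+|v|)^2\d v\le C\mu$.

\medskip\noindent\textbf{Step 3.} We now iterate. Let $k_j=2^{-N-2}(1-2^{-j})$ and $Y_j=|\{g_{k_j}>0\}|$. Since $u+\chi-1>2^{-N-2}$ near $z_0$,
\begin{equation}\label{eq:pos}
\inf_jY_j>0 .
\end{equation}
By the definition of $\mu$, we have $\mu\le1$, $R\le\mu^{-1/2}$, and $\tau^{-1}\le\mu^{-\delta/2}$. Also $Y_0\le R^{2n}$. Hence
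\[
\Lambda\le C\mu^{-\delta/4},\qquad K^{n+1}Y_0\le C\mu^{1-m},\qquad\text{where }m=(n+1)(q+3).
\]
In terms of $X_j=Y_j/Y_0$, it follows that
\[
\min\{\mu,K^{n+1}Y_j\}\le C\mu\min\{1,\mu^{-m}X_j\}\le C\mu\,(\mu^{-m}X_j)^{\frac1{4m}}=C\mu^{3/4}X_j^{\frac1{4m}} .
\]
Apply Proposition \ref{prop:level} to $g_{k_j}$ with $\lambda=k_{j+1}-k_j=2^{-N-3-j}$. With $\eps=\delta/(4m)$, we obtain
\[
X_{j+1}\le C_1\,\mu^{\delta/2}\,4^j\,X_j^{1+\eps},\qquad X_0=1 .
\]
If $C_1\mu^{\delta/2}\le4^{-1/\eps}$, then $X_j\le4^{-j/\eps}$ by induction, contradicting \eqref{eq:pos}. Therefore $\mu\ge c$, and $S\le1/\mu\le C$.
\end{proof}

\subsection{Higher regularity}
For the corollary we quote the case $\gamma>0$ of \cite[Theorem 1.2]{ImSi22}.

\begin{theorem}[\cite{ImSi22}]\label{thm:IS}
Let $\gamma>0$ and $\gamma+2s\le2$. Suppose that a solution $f$ satisfies \eqref{eq:mass}, $\int f|v|^2\d v\le E_0$, and $\int f\log f\d v\le H_0$ at every $(t,x)$. Then \eqref{eq:smooth} holds for all $\tau>0$, $p\ge0$, and $k\in\mathbb N^{1+2n}$, with a constant depending only on $n,s,\gamma,m_0,M_0,E_0,H_0,\tau,p,k$.
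\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Theorem \ref{thm:main} gives $f\le C_\tau$ for $t\ge\tau/2$, with $C_\tau\ge1$. For these times $\int f\log f\d v\le M_0\log C_\tau$ and $\int f|v|^2\d v\le M_0+M_q$. We conclude by applying Theorem \ref{thm:IS} on the time interval $(\tau/2,T)$.
\end{proof}

\begin{thebibliography}{ADVW00}

\bibitem[ADVW00]{ADVW00} R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg, \emph{Entropy dissipation and long-range interactions}, Arch. Ration. Mech. Anal. 152 (2000), 327--355.

\bibitem[AMSY23]{AMSY23} R. Alonso, Y. Morimoto, W. Sun, T. Yang, \emph{De Giorgi argument for weighted $L^2\cap L^\infty$ solutions to the non-cutoff Boltzmann equation}, J. Stat. Phys. 190 (2023); arXiv:2010.10065.

\bibitem[BBM01]{BBM01} J. Bourgain, H. Brezis, P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal Control and Partial Differential Equations, IOS Press, 2001, 439--455.

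\bibitem[CCV11]{CCV11} L. Caffarelli, C. H. Chan, A. Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. 24 (2011), 849--869.

\bibitem[CaSn20]{CaSn20} S. Cameron, S. Snelson, \emph{Velocity decay estimates for Boltzmann equation with hard potentials}, Nonlinearity 33 (2020); arXiv:1910.01613.

\bibitem[DeVi05]{DeVi05} L. Desvillettes, C. Villani, \emph{On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation}, Invent. Math. 159 (2005), 245--316.

\bibitem[DMNZ25]{DMNZ25} H. Dietert, C. Mouhot, L. Niebel, R. Zacher, \emph{Critical trajectories in kinetic geometry}, arXiv:2508.14868.

\bibitem[FRW25]{FRW25} X. Fern\'andez-Real, X. Ros-Oton, M. Weidner, \emph{Regularity for the Boltzmann equation conditional to pressure and moment bounds}, Comm. Math. Phys. 406 (2025), Paper No. 175; arXiv:2408.03067.

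\bibitem[GHS26]{GHS26} W. Golding, C. Henderson, L. Silvestre, \emph{Pointwise bounds and obstructions to blowup for the Landau and Boltzmann equations}, arXiv:2605.20426.

\bibitem[GIMV19]{GIMV19} F. Golse, C. Imbert, C. Mouhot, A. Vasseur, \emph{Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 19 (2019), 253--295.

\bibitem[GrSt11]{GrSt11} P. Gressman, R. Strain, \emph{Sharp anisotropic estimates for the Boltzmann collision operator and its entropy production}, Adv. Math. 227 (2011), 2349--2384.

\bibitem[He18]{He18} L.-B. He, \emph{Sharp bounds for Boltzmann and Landau collision operators}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018), 1253--1341.

\bibitem[HST20]{HST20} C. Henderson, S. Snelson, A. Tarfulea, \emph{Self-generating lower bounds and continuation for the Boltzmann equation}, Calc. Var. Partial Differential Equations 59 (2020).

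\bibitem[Hor67]{Hor67} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. 119 (1967), 147--171.

\bibitem[IMS20]{IMS20} C. Imbert, C. Mouhot, L. Silvestre, \emph{Decay estimates for large velocities in the Boltzmann equation without cutoff}, J. \'Ec. polytech. Math. 7 (2020); arXiv:1804.06135.

\bibitem[ImSi20]{ImSi20} C. Imbert, L. Silvestre, \emph{The weak Harnack inequality for the Boltzmann equation without cut-off}, J. Eur. Math. Soc. 22 (2020), 507--592.

\bibitem[ImSi22]{ImSi22} C. Imbert, L. Silvestre, \emph{Global regularity estimates for the Boltzmann equation without cut-off}, J. Amer. Math. Soc. 35 (2022), 625--703.

\bibitem[MoYa15]{MoYa15} Y. Morimoto, T. Yang, \emph{Smoothing effect of the homogeneous Boltzmann equation with measure valued initial datum}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 429--442.

\bibitem[Nie26]{Nie26} L. Niebel, \emph{On the kinetic $p$-Laplace equation with nonlocal diffusion}, arXiv:2605.21080.

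\bibitem[OuSi24]{OuSi24} Z. Ouyang, L. Silvestre, \emph{Conditional $L^\infty$ estimates for the non-cutoff Boltzmann equation in a bounded domain}, Arch. Ration. Mech. Anal. 248 (2024); arXiv:2305.02392.

\bibitem[Sil16]{Sil16} L. Silvestre, \emph{A new regularization mechanism for the Boltzmann equation without cut-off}, Comm. Math. Phys. 348 (2016), 69--100.

\end{thebibliography}

\end{document}
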